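# Torsion Sections and the Classification of 1-Form Symmetries in F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the 1-form symmetries of F-theory on non-compact elliptically fibered Calabi-Yau $n$-folds, for all $n\geq 3$, when the compact divisors of the base can be shrunk. The symmetry group is $0$, $\mathbb Z_2$, $\mathbb Z_3$ or $\mathbb Z_2\times\mathbb Z_2$, and we determine which one occurs directly from the Weierstrass model. The discriminant may meet the boundary, and the fibers in higher codimension are arbitrary. The derivation identifies boundary 1-cycles with the dual of a group of torsion sections and applies Hartogs' theorem to their coordinates. As applications we determine when the 1-form symmetry is extended non-trivially by flavor branes, and give the cubic SymTFT couplings of all conventional 6d SCFT geometries in closed form.

## 1 Introduction

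Higher-form symmetries [1] of geometrically engineered field theories are encoded in the boundary of the compactification space [2, 3, 4]. In M-theory on a non-compact Calabi-Yau manifold $\boldsymbol X$, line defects modulo screening are measured by

$$
\mathfrak h_{(2)}=\frac{H_2(\boldsymbol X,\partial \boldsymbol X)}{H_2(\boldsymbol X)}\cong\ker\big(H_1(\partial \boldsymbol X)\to H_1(\boldsymbol X)\big).\tag{1.1}
$$

For an elliptic fibration $\pi:\boldsymbol X\to B$ with section, this splits into a base and a fiber part, $\mathfrak h_{b,(2)}\oplus\mathfrak h_{f,(2)}$. In the electric polarization, the 1-form symmetry $\Gamma^{(1)}$ of the F-theory model is the Pontryagin dual of $\mathfrak h_{f,(2)}$.

Local K3 surfaces were treated in [5]. Hübner, Morrison, Schäfer-Nameki and Wang [6] addressed general $n$-folds, including those with flavor branes. They construct $\mathfrak h_{f,(2)}$ from Kodaira thimbles and impose screening using resolutions or box graphs. This is a computation for each geometry. It leaves open which groups can occur, and whether additional "Tate thimbles", attached in higher codimension, are ever needed. A Mayer-Vietoris approach to the boundary was developed in [7]. For 6d SCFTs there are also tensor branch methods [8, 9, 10], which depend on the matter and string spectrum of each theory.

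Our goal is to solve the problem in closed form whenever the compact part of the base is *shrinkable*, that is, contractible to codimension at least two. This covers the bases of all 6d SCFTs and their higher-dimensional analogs. We show that for every $n\geq3$

$$
\boxed{\ \Gamma^{(1)}\in\{\,0,\ \mathbb Z_2,\ \mathbb Z_3,\ \mathbb Z_2\times\mathbb Z_2\,\}\ }\tag{1.2}
$$

and that all four groups occur for every $n$.

The answer for a given model $y^2=x^3+fx+g$ is as follows. Call a fiber *additive* if $f=g=0$ there, and let $m$ be the order of $K_B$ near $\partial B$. If no compact divisor carries an additive fiber, then $\Gamma^{(1)}=0$. Otherwise there are two cases. If the discriminant meets the boundary,

$$
\Gamma^{(1)}=\begin{cases}\mathbb Z_2 & f \text{ has no zeros on }\partial B,\\ 0&\text{otherwise.}\end{cases}\tag{1.3}
$$

If it does not,

$$
\Gamma^{(1)}=\begin{cases}\mathbb Z_2\times\mathbb Z_2& m=2,\\ \mathbb Z_3& m=3,\\ \mathbb Z_2& m=4,\\ 0&\text{otherwise.}\end{cases}\tag{1.4}
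$$

Moreover, the Kodaira thimbles of a single divisor always generate $\mathfrak h_{f,(2)}$.

The groups in (1.2) are familiar from 6d examples. To our knowledge, the criterion (1.3), (1.4) is new, as is the bound for $n\geq4$. For $n=3$ the proof makes no use of the classification of 6d SCFTs.

The link between torsion sections and centers of gauge groups goes back to [11, 12]. It was related to boundary topology in [5]. In rank-one Seiberg-Witten geometry, the 1-form symmetry was identified in [13] with torsion sections meeting identity components, and section 2 is a higher-dimensional relative of that idea. For compact bases, Mordell-Weil torsion was bounded in [14, 15]. Those bounds concern gauged symmetries and allow elements of order up to six in 6d supergravity.

We give two applications. First, we decide when the extension underlying a 2-group symmetry [7, 10, 16] is non-split. The criterion is a parity condition on Kodaira types, valid in every dimension. Second, we compute the cubic SymTFT couplings for all three-folds in our class with $H_1(B)=0$. These were obtained in [6] for single-curve bases from explicit resolutions. Related couplings have been derived from the tensor branch [17], from IIB supergravity [18] and from blow-up equations [19].

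Section 2 expresses the defect group through torsion sections. Section 3 proves (1.2)–(1.4) and gives examples. Sections 4 and 5 contain the two applications, and section 6 discusses the scope of the results.

## 2 Defect Groups from Torsion Sections

### 2.1 The Setup

Let $B$ be a connected complex manifold, taken to be a small regular neighborhood of a compact connected analytic subset $Z\subsetneq B$, the *core*. We write $L=-K_B$ and call sections of $L^j$ sections of *weight* $j$. The Weierstrass model $\varpi:W\to B$ is

$$
y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv0,\tag{2.1}
$$

with $f,g$ of weights $4,6$. We assume that $W$ has canonical singularities, as it must if it has a crepant resolution. In particular it is *minimal*: there is no divisor along which $(f,g)$ vanish to orders at least $(4,6)$.

Let $\boldsymbol X\to W$ be any resolution that is an isomorphism over the smooth locus. It need not be flat over $B$. For open $U\subset B$ we write $\boldsymbol X_U$ and $W_U$ for the preimages of $U$.

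Set $B^\circ=B\setminus Z$. Then $B^\circ$ is homotopy equivalent to $\partial B$, and $\boldsymbol X_{B^\circ}$ to $\partial\boldsymbol X$. Shrinking $B$ does not change these homotopy types, and we do so without further comment. A *flavor brane* is any component of $\Delta$ that meets $\partial B$, including components of type $I_1$.

For connected $U$, the zero section $O$ gives a splitting

$$
H_1(\boldsymbol X_U)=H_1(U)\oplus\Lambda(U).\tag{2.2}
$$

The group $\Lambda(U)$ is a quotient of $H_1(\mathbb E)=\mathbb Z^2$, where $\mathbb E$ is a smooth fiber. Indeed, every loop can be moved off $\pi^{-1}(\Delta)$, and the complement is a torus bundle with section. The fiber part of (1.1) is

$$
\mathfrak h_{f,(2)}=\ker\big(\Lambda(B^\circ)\to\Lambda(B)\big),\qquad \Gamma^{(1)}=\mathrm{Hom}(\mathfrak h_{f,(2)},\mathbb Q/\mathbb Z).\tag{2.3}
$$

In [6] one passes to the torsion subgroup. This will make no difference, as we show that $\mathfrak h_{f,(2)}$ is finite for shrinkable cores.

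### 2.2 Boundary 1-Cycles and Torsion Sections

The smooth points of the fibers of $W$ form a family of groups, with fibers $\mathbb E$, $\mathbb C^*$ or $\mathbb C$. Let $\mathcal M(U)$ be the group of torsion sections of this family over $U$. These are the torsion sections of $W_U$ that avoid every node and cusp. We claim that, compatibly with restriction,

$$
\mathrm{Hom}(\Lambda(U),\mathbb Q/\mathbb Z)\cong\mathcal M(U).\tag{2.4}
$$

We use Takayama's theorem [20, Theorem 1.1]: a resolution of a normal analytic space with Kawamata log terminal singularities induces an isomorphism of fundamental groups. Canonical singularities are of this type, so $H_1(\boldsymbol X_U)=H_1(W_U)$.

Let $\mu_N$ be the group of $N$-th roots of unity. The Leray sequence of $\varpi$ is split by the zero section and gives

$$
H^1(W_U,\mu_N)=H^1(U,\mu_N)\oplus H^0(U,R^1\varpi_*\mu_N).\tag{2.5}
$$

Since $\varpi_*\mathcal O^*_W=\mathcal O_B^*$ and $N$-th roots exist locally, the Kummer sequence identifies $R^1\varpi_*\mu_N$ with the $N$-torsion of the relative Picard sheaf $R^1\varpi_*\mathcal O_W^*$.

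Now let $\mathcal N$ be a line bundle of degree zero on the fibers. Every fiber is a reduced irreducible curve of arithmetic genus one, so $\mathcal N(O)$ has $h^0=1$ and $h^1=0$ on it. Its unique section vanishes on a Cartier divisor of degree one, which is a smooth point of the fiber. By base change this point varies holomorphically. Thus $\mathcal N\cong\mathcal O(P-O)$ locally over the base, for a unique section $P$ through smooth points. This correspondence defines the group law, so the last summand of (2.5) is the $N$-torsion of $\mathcal M(U)$. Taking the union over $N$ proves (2.4).

Dualizing (2.3) now gives

$$
\Gamma^{(1)}=\mathcal M(B^\circ)/\mathcal M(B).\tag{2.6}
$$

This holds for every core and accounts for screening in all codimensions. It is also independent of the resolution.

### 2.3 Coordinates of Torsion Sections

Multiplication by $N$ is a local isomorphism on the family of groups. Hence the locus where two elements of $\mathcal M(U)$ agree is open and closed, and *distinct elements are disjoint*.

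A non-zero $P\in\mathcal M(B^\circ)$ therefore misses $O$ and has holomorphic coordinates $x_P,y_P$ of weights $2,3$. We call a section over $B^\circ$ a *unit* if it has no zeros there. Disjointness produces the following units:

- **(U1)** If $P$ has order 2, then $y_P=0$. As $P$ avoids singular points, $w_P:=3x_P^2+f$ is a unit of weight 4.
- **(U2)** If $P$ has order greater than 2, then $P$ misses $-P$. So $w_P:=y_P$ is a unit of weight 3.
- **(U3)** If $Q\in\mathcal M(B^\circ)$ and $Q\neq O,\pm P$, then $x_P-x_Q$ is a unit of weight 2.

The coordinates extend holomorphically to $B$. Indeed, if $P$ has order $N$, then $x_P$ is a root of the squared division polynomial $\psi_N^2$. This has leading coefficient $N^2$, and its other coefficients are polynomials in $f,g$ [21, Exercise 3.7]. So $x_P$ is locally bounded near $Z$, and by (2.1) so is $y_P$. Riemann's extension theorem applies. If $w_P$ has no zeros on $Z$, the extended section avoids singular points. Therefore

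$$
P\notin\mathcal M(B)\quad\Longrightarrow\quad w_P\text{ vanishes on a divisor }S\subset Z.\tag{2.7}
$$

Let $m\in\{1,2,\dots,\infty\}$ be the order of the holomorphic line bundle $L|_{B^\circ}$, for $B$ sufficiently small. A unit of weight $j>0$ exists exactly when $m$ divides $j$.

Suppose $P$ has order greater than 2 and some $Q\neq O,\pm P$ exists. Then $y_P/(x_P-x_Q)$ is a unit of weight 1, so $m=1$. This is the classical rigidification behind the Tate normal form. Together with (U1) and (U2) it shows that, if $m>1$ and $\mathcal M(B^\circ)\neq0$, then

$$
\text{either}\quad \mathcal M(B^\circ)=\mathbb Z_3,\ m=3,\qquad\text{or}\quad \mathcal M(B^\circ)\subset\mathbb Z_2\times\mathbb Z_2,\ m\in\{2,4\}.\tag{2.8}
$$

## 3 1-Form Symmetries of Shrinkable Geometries

### 3.1 Units on the Boundary

We call the core *shrinkable* if there is a proper surjective holomorphic map $\rho:B\to V$, with connected fibers and normal target, such that

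$$
Z=\rho^{-1}(A),\qquad \mathrm{codim}_V A\geq2\tag{3.1}
$$

for a compact analytic subset $A\subset V$. For 6d SCFTs, $V=\mathbb C^2/\Gamma$ and $A$ is the origin [22]. For four-folds, the compact divisors may contract to a point or to a compact curve. We assume (3.1) from now on, unless stated otherwise.

A holomorphic function on $B^\circ$ descends to $V\setminus A$. It extends across $A$ by Hartogs' theorem for normal spaces. Hence

$$
\text{every holomorphic function on }B^\circ\text{ extends to }B,\text{ and is constant on }Z.\tag{3.2}
$$

Such a function is a unit exactly when its value on $Z$ is non-zero. For one direction apply (3.2) to the reciprocal, and for the other shrink $B$.

Suppose $w$ is a unit of weight $\nu>0$ that is holomorphic on $B$. For each prime divisor $S\subset Z$ put

$$
t_S=\mathrm{ord}_S(w)/\nu .\tag{3.3}
$$

If $s$ is any section of weight $j>0$ over $B^\circ$, then $s^\nu/w^j$ is holomorphic on $B$ by (3.2). So $s$ is locally bounded, extends to $B$, and satisfies

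$$
\mathrm{ord}_S(s)\geq j\,t_S,\qquad\text{with equality if and only if }s\text{ is a unit.}\tag{3.4}
$$

In particular $t_S$ does not depend on $w$. Applying (3.4) to $f$ and $g$, minimality gives

$$
0\leq t_S<1 .\tag{3.5}
$$

### 3.2 The Bound

Assume $\Gamma^{(1)}\neq0$. By (2.6) there is a section $P\in\mathcal M(B^\circ)\setminus\mathcal M(B)$. We take $w=w_P$. By (2.7) and (3.5) there is a divisor $S\subset Z$ with

$$
0<t_S<1.\tag{3.6}
$$

This has two consequences.

First, $f$ and $g$ vanish on $S$ by (3.4), so $S$ carries an additive fiber. The group $\mathbb C$ has no torsion, so every element of $\mathcal M(B)$ meets $O$ over $S$. By disjointness $\mathcal M(B)=0$, and

$$
\Gamma^{(1)}=\mathcal M(B^\circ).\tag{3.7}
$$

Second, a unit of weight 1 would vanish along $S$ to the non-integral order $t_S$. Hence $m>1$.

Now (2.8) proves the bound (1.2). Since $\mathfrak h_{f,(2)}$ is finitely generated with finite dual, it is finite. We have also shown that $\Gamma^{(1)}=0$ when no compact divisor carries an additive fiber.

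### 3.3 The Symmetry Group of a Given Model

Suppose now that some compact divisor carries an additive fiber. Then $\mathcal M(B)=0$ as above, and (3.7) holds. By section 3.2 and (2.8), it remains to compute $\mathcal M(B^\circ)$ for $m=2,3,4$. Fix a unit $u$ of weight $m$.

**The case $m=2$.** By (2.8) only sections of order 2 occur. Write $x_P=u\xi$, $f=u^2f_0$ and $g=u^3g_0$. By (U1) and (3.2), these sections correspond to holomorphic functions $\xi$ on $B$ with

$$
\xi^3+f_0\xi+g_0=0,\qquad (3\xi^2+f_0)|_Z\neq0.\tag{3.8}
$$

By the implicit function theorem, such functions are in bijection with the simple roots of the constant cubic obtained by restricting to $Z$. There are three simple roots if $\Delta$ is a unit. There is one if $f$ is a unit and $\Delta$ is not. Otherwise there are none. The groups are $\mathbb Z_2\times\mathbb Z_2$, $\mathbb Z_2$ and $0$, respectively.

**The case $m=3$.** There are no units of weight 2 or 4. If $P\neq O$ exists, then $y_P$ is a unit, while $x_P^3/u^2$ and $fx_P/u^2$ vanish on $Z$. So $g=y_P^2-x_P^3-fx_P$ is a unit.

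Conversely, let $g$ be a unit. Taking a square root of $g/u^2$ near its value on $Z$, we may assume $g=u^2$. The function $h=f^3/g^2$ vanishes on $Z$. Substituting $x=(f^2/g)\,\xi$ in the 3-division polynomial gives

$$
3x^4+6fx^2+12gx-f^2=f^2\,(3h^2\xi^4+6h\xi^2+12\xi-1).\tag{3.9}
$$

The bracket has a holomorphic root $\xi(h)$ with $\xi(0)=1/12$. Then $y=u\sqrt{1+h\xi+h^2\xi^3}$ solves (2.1) and is a unit, so $(x,y)$ is an element of $\mathcal M(B^\circ)$ of order 3. Thus the group is $\mathbb Z_3$ if $g$ is a unit, and $0$ otherwise. In the first case $\Delta=g^2(27+4h)$ is also a unit.

**The case $m=4$.** There are no units of weight 2 or 6. By (2.8) and (U3) there is at most one non-zero section. If it exists, then $x_P^2/u$ vanishes on $Z$, so $f=w_P-3x_P^2$ is a unit.

Conversely, let $f$ be a unit. The function $h=g^2/f^3$ vanishes on $Z$. Substituting $x=-(g/f)\,\xi$ gives

$$
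x^3+fx+g=-g\,(h\xi^3+\xi-1).\tag{3.10}
$$

The bracket has a holomorphic root with $\xi(0)=1$, and $3x^2+f=f(1+3h\xi^2)$ is a unit. Thus the group is $\mathbb Z_2$ if $f$ is a unit, and $0$ otherwise. In the first case $\Delta=f^3(4+27h)$ is also a unit.

We now combine the three cases. Without flavor branes $\Delta$ is a unit, so $f$ or $g$ is a unit. For $m=3$ it must be $g$, and for $m=4$ it must be $f$. This proves (1.4).

With flavor branes $\Delta$ is not a unit, so a non-trivial group requires $m=2$ and $f$ a unit. Conversely, suppose $f$ is a unit and $\Delta$ is not. Then $g^2/f^3=-4/27$ on $Z$, so $g/f$ is a unit of weight 2. The additive divisor has $0<t_S<1$, which excludes $m=1$. Hence $m=2$ and $\Gamma^{(1)}=\mathbb Z_2$. This proves (1.3).

The Kodaira types follow from (3.4), (3.5) and $mt_S\in\mathbb Z$. The complete list of models with $\Gamma^{(1)}\neq0$ is below. In each row, at least one additive fiber must be present.

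| $\Gamma^{(1)}$ | $m$ | units | singular fibers on compact divisors | flavor branes |
|---|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | 2 | $\Delta$ | $I_0^*$ | none |
| $\mathbb Z_3$ | 3 | $\Delta,\ g$ | $IV,\ IV^*$ | none |
| $\mathbb Z_2$ | 4 | $\Delta,\ f$ | $III,\ I_0^*,\ III^*$ | none |
| $\mathbb Z_2$ | 2 | $f,\ g$, not $\Delta$ | $I_k,\ I_k^*$ with $k\geq1$ | type $I_k$ |

If $H_1(B)=0$, then $m$ itself can be read off from the fibers. In this case $B$ has no torsion line bundles. If all $jt_S$ are integers, then $jL-\sum_S jt_SS$ is torsion by (3.3), hence trivial. Conversely, $mt_S=\mathrm{ord}_S(u)$ is an integer. So $m$ is the least common denominator of the $t_S$. Without flavor branes these numbers are $t_S=\mathrm{ord}_S(\Delta)/12$.

### 3.4 Kodaira Thimbles

Suppose $\Gamma^{(1)}\neq0$, and let $S$ be any compact divisor with additive fiber. Take a small disk $D$ transverse to $S$ at a general point. Its preimage retracts onto the resolved additive fiber, which is simply connected. So every $\gamma\in H_1(\mathbb E)$ bounds a 2-chain over $D$.

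Transporting $\gamma$ along a path from $D$ to $\partial B$ completes this chain to a Kodaira thimble in the sense of [6]. Since $\Lambda(B)=0$, the group $\mathfrak h_{f,(2)}=\Lambda(B^\circ)$ is a quotient of $H_1(\mathbb E)$. Hence the thimbles ending on $S$ generate it. Tate thimbles are never needed over a shrinkable core.

### 3.5 Examples

**Every group in every dimension.** For $d\geq2$ and $m\in\{2,3,4\}$, let $B$ be the total space of $\mathcal O_{\mathbb P^{d-1}}(-md)$, with zero section $S$. It contracts to $\mathbb C^d/\mathbb Z_{md}$. Adjunction gives $mL=(m-1)S$, so there is a section $u$ of weight $m$ with divisor $(m-1)S$. Choose

$$
(f,g)=(-u^2,0),\quad(0,u^2),\quad(u,0)\qquad\text{for }m=2,3,4.\tag{3.11}
$$

The fibers are $I_0^*$, $IV^*$ and $III^*$. Locally $W$ is a du Val singularity times a smooth space, so it has a crepant resolution. By (1.4) the groups are $\mathbb Z_2\times\mathbb Z_2$, $\mathbb Z_3$ and $\mathbb Z_2$. The trivial group is realized by a constant fibration. Thus (1.2) is sharp for every $n=d+1\geq3$.

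**6d SCFTs.** For $V=\mathbb C^2/\Gamma$, with $\Gamma$ acting freely away from the origin, $m$ is the order of $\det\Gamma$. For the cyclic quotient $\frac1p(1,q)$,

$$
m=p/\gcd(p,q+1).\tag{3.12}
$$

Unless this equals 2, 3 or 4, no choice of Weierstrass model has a 1-form symmetry.

For a single $(-p)$-curve only $p=3,4,6,8$ survive. The non-Higgsable clusters have $\Gamma^{(1)}=\mathbb Z_3,\ \mathbb Z_2\times\mathbb Z_2,\ \mathbb Z_3,\ \mathbb Z_2$, in agreement with [6]. The cluster $(2,3,2)$ contracts to $\frac18(1,5)$, has $m=4$ and no flavor branes, and gives $\mathbb Z_2$.

**Unitary quivers.** If all compact divisors carry $I_k$ fibers, then $\Gamma^{(1)}=0$. A single $I_k$–$I_l$ collision preserves $\mathbb Z_{\gcd(k,l)}$ locally [6]. In a shrinkable core with only $I_k$ fibers, the rest of the geometry screens this group completely.

**Non-shrinkable cores.** The codimension condition in (3.1) cannot be dropped. The product of a 2-torus with a local K3 of type $I_N$ has a core that maps to codimension one, and $\Gamma^{(1)}=\mathbb Z_N$.

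Section 2 still constrains such cores, since $\Gamma^{(1)}\neq0$ requires $L^3$ or $L^4$ to be trivial on $B^\circ$. For example, $\Gamma^{(1)}=0$ for every $\mathbb P^1$-fibered little string base, because $L$ has degree 2 on the fibers.

## 4 Flavor Branes and 2-Group Extensions

The extension underlying a 2-group symmetry is found by removing the flavor loci from the boundary [7, 16]. By (2.4), the fiber part of the resulting first homology is dual to $\mathcal E=\mathcal M(B^\circ\setminus\Delta)$. This group contains all torsion sections, including those through singular points of the flavor fibers. When $\Gamma^{(1)}\neq0$ we obtain

$$
0\to\Gamma^{(1)}\to\mathcal E\to\mathcal Z\to0,\tag{4.1}
$$

where $\mathcal Z$ is defined as the quotient. Without flavor branes $\mathcal Z=0$. So only the last row of the table is relevant, where $\Gamma^{(1)}=\{O,P\}$.

For these models, and $H_1(B)=0$, we show that

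$$
\text{(4.1) is non-split}\iff
\begin{array}{l}k\text{ is odd for every }I_k^*\text{ divisor, and}\\ k\text{ is even for every }I_k\text{ divisor, compact or not.}\end{array}\tag{4.2}
$$

A subgroup $\{O,P\}$ of an abelian group is a direct summand exactly when $P$ is not divisible by 2. We therefore ask whether $P=2Q$ for some $Q\in\mathcal E$.

Shift $x$ so that $P=(0,0)$. The model becomes $y^2=x(x^2+a_2x+a_4)$, with $a_4=w_P$ a unit and $\Delta=-a_4^2(a_2^2-4a_4)$. Choose the weight 2 unit $u$ so that $a_4=u^2$. Since $\Delta$ is not a unit, $a_2/u=\pm2$ on $Z$. Fixing the sign of $u$, we obtain

$$
y^2=x\big(x^2+(2+h)\,u\,x+u^2\big),\qquad \Delta=-u^6h(4+h),\qquad h|_Z=0.\tag{4.3}
$$

The duplication formula reads $x_{2Q}=(x_Q^2-u^2)^2/4y_Q^2$. So $2Q=P$ means that

$$
x_Q=u,\ \ y_Q^2=u^3(4+h),\qquad\text{or}\qquad x_Q=-u,\ \ y_Q^2=u^3h.\tag{4.4}
$$

In both cases $y_Q$ is locally bounded and extends to $B$. In the first case it would be a unit of weight 3, which is impossible for $m=2$. Hence $Q$ exists exactly when $u^3h$ is the square of a section of $L^3$.

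Since $H_1(B)=0$, there are no 2-torsion line bundles, and nowhere vanishing functions have square roots. So $u^3h$ is a square exactly when its divisor is even. Its order is $k$ along an $I_k$ divisor and $3+k$ along an $I_k^*$ divisor. This proves (4.2).

**Example.** Take $B=\mathcal O_{\mathbb P^1}(-4)$ and $h=z^{4k}$, with $z$ a coordinate on $\mathbb C^2$ and $V=\mathbb C^2/\mathbb Z_4$. This gives $\mathfrak{so}(8+2k)$ on an $I_k^*$ curve, with an $I_{4k}$ flavor brane. The extension is non-split exactly for odd $k$. This reproduces the 2-group of $\mathrm{Spin}(4N+2)$ with vector matter [10].

## 5 SymTFT for Elliptic Three-folds

Let $n=3$ and $H_1(B)=0$, which includes all conventional 6d SCFT geometries. The intersection form on $B$ is negative definite, so $H^2(\partial B)$ is finite.

A center divisor [6] is a rational combination of compact divisors of $\boldsymbol X$ having integral intersection with every compact 2-cycle. The cubic couplings of the 5d KK theory are the triple intersections of center divisors modulo 1 [6, 23]. We compute all of them on the boundary.

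### 5.1 Couplings as Linking Numbers

Let $M$ be a closed oriented manifold of dimension $2r-1$, and let $\tau_1,\dots,\tau_r\in H^2(M,\mathbb Z)$ be torsion classes. Choose $\chi\in H^1(M,\mathbb Q/\mathbb Z)$ with Bockstein $\tau_1$, and set

$$
\ell(\tau_1,\dots,\tau_r)=-\langle\chi\cup\tau_2\cup\dots\cup\tau_r,[M]\rangle\in\mathbb Q/\mathbb Z.\tag{5.1}
$$

This standard linking invariant is independent of $\chi$. It is symmetric by the Leibniz rule for the Bockstein.

A center divisor $\mathfrak D_i$ is represented by $\tilde\tau_i-\delta\xi_i$. Here $\tilde\tau_i$ is an integral cocycle on $\boldsymbol X$, and $\xi_i$ is a rational cochain such that the difference vanishes on $\partial\boldsymbol X$. Thus $\tilde\tau_i$ restricts to a torsion class $\tau_i$, and Stokes' theorem gives

$$
\mathfrak D_1\cdot\mathfrak D_2\cdot\mathfrak D_3=\ell(\tau_1,\tau_2,\tau_3)\mod 1.\tag{5.2}
$$

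In the same way, for $a,b\in H^2(\partial B)$ the number $\ell(a,b)$ is the intersection modulo 1 of the corresponding rational combinations of compact curves in $B$.

Let $\kappa\in H^2(\partial B)$ be the class of $K_B$. By (2.5), the torsion of $H^2(\partial\boldsymbol X)$ is generated by the base classes $\pi^*a$ and the classes

$$
\tau_P=[P]-[O]+\pi^*\kappa,\qquad O\neq P\in\mathcal M(B^\circ).\tag{5.3}
$$

The last term makes the line bundle trivial along $O$, whose normal bundle is $K_B$. This is the Shioda class of a torsion section, as in [12].

### 5.2 Evaluation

For non-zero $P,Q,R\in\mathcal M(B^\circ)$ and $a,b,c\in H^2(\partial B)$ we show that

$$
\boxed{\begin{aligned}
\ell(\pi^*a,\tau_P,\tau_Q)&=(1+\delta_{PQ})\,\ell(a,\kappa),\\
\ell(\pi^*a,\pi^*b,\pi^*c)&=\ell(\pi^*a,\pi^*b,\tau_P)=\ell(\tau_P,\tau_Q,\tau_R)=0.
\end{aligned}}\tag{5.4}
$$

First, for any torsion class $\tau$,

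$$
\ell(\pi^*a,\pi^*b,\tau)=\ell(a,b)\,\deg(\tau|_{\mathbb E})=0.\tag{5.5}
$$

Next let $\sigma_Q:\partial B\to\partial\boldsymbol X$ be the embedding defined by $Q$. The sections are pairwise disjoint, and translation shows that each has normal bundle $K_B$. Therefore

$$
\sigma_O^*\tau_P=0,\qquad \sigma_Q^*\tau_P=(1+\delta_{PQ})\,\kappa.\tag{5.6}
$$

Inserting (5.3) in the last slot of (5.1) gives

$$
\ell(\tau_1,\tau_2,\tau_R)=\ell(\sigma_R^*\tau_1,\sigma_R^*\tau_2)-\ell(\sigma_O^*\tau_1,\sigma_O^*\tau_2)+\ell(\pi^*\kappa,\tau_1,\tau_2).\tag{5.7}
$$

With $\tau_1=\pi^*a$, equations (5.5) and (5.6) yield the first line of (5.4). This is a boundary version of the height pairing of torsion sections, which enters the anomaly analysis of [9].

Applying (5.7) once more,

$$
\ell(\tau_P,\tau_Q,\tau_R)=\big[(1+\delta_{PR})(1+\delta_{QR})+1+\delta_{PQ}\big]\,\ell(\kappa,\kappa).\tag{5.8}
$$

The bracket is 6, 3 or 2 when all, exactly two, or none of the sections coincide.

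To see that (5.8) vanishes, note that $\kappa$ reduces modulo 2 to $w_2(\partial B)$. This is zero for an oriented 3-manifold, so $\kappa=2\kappa'$ for some $\kappa'$. We go through the possible values of $m$:

- For $m=1$ we have $\kappa=0$.
- For $m=2$ we have $\ell(\kappa,\kappa)=\ell(2\kappa,\kappa')=0$.
- For $m=3$ at least two of the sections coincide, and $3\kappa=0$.
- For $m=4$ all three coincide, and $6\,\ell(\kappa,\kappa)=3\,\ell(4\kappa,\kappa')=0$.

By (2.8) there are no other cases. This completes the proof of (5.4).

We can also say exactly when a coupling is present. If $\Gamma^{(1)}=0$ and $\mathcal M(B^\circ)\neq0$, then a non-zero section lies in $\mathcal M(B)$. Thus $L$ is torsion on $B$, hence trivial, and (5.4) vanishes.

If $\Gamma^{(1)}\neq0$, then $K_B=-\sum_S t_SS$ rationally. The order of $\kappa$ in $H^2(\partial B)=H^2(B)/\langle S\rangle$ is the least common denominator of the $t_S$, which is $m$. The linking form on $\partial B$ is non-degenerate, so the first line of (5.4) is non-zero in the first three rows of the table. In the fourth row it vanishes, since $P=Q$ and $2\kappa=0$. We conclude:

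$$
\text{the cubic couplings are not all zero}\iff\Gamma^{(1)}\neq0\text{ and there are no flavor branes.}\tag{5.9}
$$

### 5.3 Examples

For a $(-p)$-curve $C$, take the generator $a=C/p$. Then $\ell(a,\kappa)=(p-2)/p$, and (5.4) gives:

| $p$ | 3 | 4 | 6 | 8 |
|---|---|---|---|---|
| $\ell(\pi^*a,\tau_P,\tau_P)$ | $2/3$ | $0$ | $1/3$ | $1/2$ |

For $\mathfrak{so}(8)$ there is in addition the coupling $\ell(\pi^*a,\tau_P,\tau_Q)=1/2$ with $P\neq Q$. All couplings vanish for $p=5,7,12$, and for $\mathfrak{so}(2k)$ with $k>4$ on a $(-4)$-curve. Up to a change of generators, this recovers all the couplings computed from resolutions in section 5 of [6].

Higher rank requires no further work. For the cluster $(2,3,2)$ the class $2\kappa$ has order 2 in $H^2(\partial B)=\mathbb Z_8$, so a generator $a$ has $\ell(\pi^*a,\tau_P,\tau_P)=1/2$.

## 6 Discussion and Outlook

We have determined the 1-form symmetry of every Weierstrass model with canonical singularities over a shrinkable core. Hartogs' theorem forces $K_B$ to be non-trivial on the boundary whenever the symmetry is non-trivial. A non-trivial $K_B$ in turn leaves room for only very few torsion sections.

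One consequence is a no-go result for geometric engineering. No shrinkable configuration of 7-branes, in any dimension, has a 1-form symmetry with an element of order four or more. In particular, the center of $SU(N)$ with $N\geq4$, or of $\mathrm{Spin}(4N+2)$, is never fully preserved.

These statements concern the geometric symmetry (2.3), which accounts for all wrapped M2-brane states, including massive ones. A low-energy theory may have a larger emergent symmetry. We have not included $G_4$-flux or frozen singularities.

The applications have their own limits. The criterion (4.2) refers to the flavor branes visible in the Weierstrass model, and decides the extension rather than its Postnikov class. The formula (5.4) gives triple intersections modulo 1. Their refinements by Pontryagin squares and gravitational terms [17, 18, 23] can be non-zero even when (5.4) vanishes. It would be natural to compute these from the same sections, and to extend the argument to genus-one fibrations without a section.
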